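\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\head#1{\begin{flushleft}\underline{#1}\end{flushleft}}
\def\stat#1{\medskip\noindent{\bf #1}}

\begin{document}

\begin{flushleft}
{\bf UNBOUNDED ENHANCEMENT OF THIRD-HARMONIC GENERATION\\
IN SOLITON LATTICE STATES WITH DOPANT DISORDER}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\underline{Abstract}
The off-resonant third-harmonic generation (THG) of a doped conjugated
polymer is studied with the random potential of the dopants included.
We use the Su-Schrieffer-Heeger chain with a frozen soliton lattice and
bounded independent site energies.  Doping has been reported to enhance
the THG of clean chains by about $10^2$.  We prove that the enhancement
is unbounded when the disorder closes the gap next to the soliton band
but leaves the gap of the neutral chain open.  With a broadening
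$\eta\to0$, the zero-frequency THG of the infinite chain is asymptotic
to $(\pi/36)\nu^2\xi^5\ln^4(1/\eta)/\eta$, where $\nu$ is the density of
states and $\xi$ is the localization length.  Without broadening, the
THG per site of an $N$-site chain grows as $N^{1/2}\ln^4N$ and follows
an explicit stable law of index $2/3$.  The results hold for independent
electrons and, up to a factor two, for infinite on-site repulsion.

\head{INTRODUCTION}

Charged solitons strongly change the optical nonlinearity of a
conjugated chain.$^1$  In the Su-Schrieffer-Heeger model,$^2$ doping
produces a soliton lattice whose band divides the Peierls gap.$^3$
Harigaya, Shimoi, and Abe$^4$ added long-range Coulomb interactions and
calculated the zero-frequency THG of rings of 80--120 sites by
single-excitation configuration interaction.  They obtained a factor of
about $10^2$ between the neutral system and 10\% doping, and ascribed it
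to the growing oscillator strength of the lowest exciton.  Harigaya$^5$
found the same factor for open chains.  Their THG exceeds that of rings
by about 3, or by more than 10 when two solitons are present.  These
calculations concern short clean chains, and they leave open how large
the enhancement can be.

Dopants also create a random potential, which can fill the small gap
next to the soliton band with localized states.  Mott$^6$ recognized
that the low-frequency response of such states comes from rare resonant
pairs.  Berezinskii$^7$ derived the resulting linear conductivity in one
dimension.  The pair picture was later refined,$^{8,9}$ and an upper
bound of the Mott form was proved.$^{10}$  Nonlinear conduction has been
discussed by instanton and pair arguments.$^{11,12}$  We know of no
earlier determination of the low-frequency THG of localized electrons.

In this paper, we determine the leading behavior of that THG exactly, as
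a function of the broadening and of the chain length.  Both laws
diverge, so that no finite factor bounds the enhancement by doping.  The
mechanism is Mott's, but the pair approximation is not assumed.  We
prove that it gives the leading term of the full third-order response.

\head{MODEL AND METHOD}

We consider an open chain with the one-electron Hamiltonian
\begin{equation}
(H\psi)(j)=-t_j\psi(j+1)-t_{j-1}\psi(j-1)+(e_j+v_j)\psi(j).
\end{equation}
The hoppings $t_j>0$ and the energies $e_j$ have a period $p$, and we
may take $p\ge2$.  They define the clean chain $H_0$.  They describe the
frozen soliton lattice, together with any fixed mean field of on-site
and nearest-neighbor form.  The dopant potentials $v_j$ are independent.
Their common density $\rho$ is Lipschitz on the real line and is
positive exactly on $(-W,W)$.  Each level holds two electrons.  The
Fermi level is kept fixed and is the zero of energy.  The charge,
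$\hbar$, the bond length, and the mean hopping are set to one.  For the
doped chain we assume:

\medskip\noindent
(A) The distance from the Fermi level to the spectrum of the infinite
clean chain is less than $W$.
\medskip

Let $X$ be the position operator, and apply the perturbation
$-Fe^{\eta\tau}X$, where $\tau$ is the time.  The coefficient of
$F^3e^{3\eta\tau}$ in the dipole moment of a segment $\Lambda$ is denoted
by $\gamma_\Lambda(\eta)$.  This is the THG at the frequency $i\eta$,
that is, at zero frequency with the broadening $\eta$.  Iterating the
equation of motion of the density matrix, we obtain
\begin{align}
\gamma_\Lambda(\eta)&=-2\sum_{a_0,\dots,a_3}
X_{a_0a_1}X_{a_1a_2}X_{a_2a_3}X_{a_3a_0}\,f[z_0,z_1,z_2,z_3]
\label{sos}\\
&=-\frac1\pi\int_{-\infty}^{\infty}dy\;{\rm Tr}
\prod_{k=0}^3\big[G_\Lambda(iy-ik\eta)X\big].\label{green}
\end{align}
Here the $a_k$ label eigenstates, $z_k=E_{a_k}+ik\eta$, and
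$G_\Lambda(z)=(H_\Lambda-z)^{-1}$.  The bracket is the divided difference
of the function $f$ which equals 1 for ${\rm Re}\,z<0$ and 0 for
${\rm Re}\,z>0$.  The static value is obtained at $\eta=0$.  A constant
potential does not affect the electrons, so we may put the origin of $X$
inside $\Lambda$.  The THG per site is $\chi^{(3)}_N=\gamma_{[1,N]}/N$.

At the Fermi level, the vector $(\psi(j),t_{j-1}\psi(j-1))$ is propagated by
\[
T_j=\begin{pmatrix}(e_j+v_j)/t_j&-1/t_j\\ t_j&0\end{pmatrix}.
\]
Let $M=T_p\cdots T_1$, and let $S_n$ be a product of $n$ independent
copies of $M$.  If $M'$ differs from $M$ only in $v_1$, then $M^{-1}M'$
is lower unipotent.  If it differs only in $v_p$, then $M'M^{-1}$ is
upper unipotent.  Hence the support of $M$ generates
${\rm SL}(2,\mathbb R)$.  We use three published results.  Below, $C$
and $c$ are positive constants, and $q,q'$ are unit vectors in
$\mathbb R^2$.

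\medskip\noindent
(F1)$^{13,14}$  The principal minor of ${\rm Im}\,G_\Lambda(z)$,
${\rm Im}\,z>0$, on $k$ sites has an average of at most
$(\pi\|\rho\|_\infty)^k$ over the potentials of these sites alone.  The
spectral projection $P$ on $[-w,w]$ obeys
$P\le2w\,{\rm Im}\,G_\Lambda(iw)$, so the same average of its minor is at
most $(Cw)^k$.  Let $d_1\le d_2\le\cdots$ be the ordered values $|E_a|$
of an $\ell$-site segment.  Summing the minors gives
$\PP(d_k\le w)\le(C\ell w)^k$.

\medskip\noindent
(F2)$^{15}$  The Lyapunov exponent of $S_n$ is positive.  We write it as
$p/\xi$, which defines the localization length $\xi$.  For each
$\epsilon>0$,
$\PP(|\ln|S_nq|-np/\xi|>\epsilon n)\le C_\epsilon e^{-c_\epsilon n}$
uniformly in $q$.

\medskip\noindent
(F3)$^{16}$  For each vector ${\bf x}\ne0$, the sum over $n\ge0$ of the
laws of $\pm S_n{\bf x}/B$ converges vaguely as $B\to\infty$.  The limit
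is $\xi/p$ times the product of a probability measure on directions and
the radial measure $dr/r$.

\medskip
The disorder-averaged density of states at the Fermi level, per site and
per spin, is denoted by $\nu$.  It is constructed after eq.~(\ref{fm}),
where we also show that (A) implies $\nu>0$.

\head{DISORDER EFFECTS IN NONLINEAR OPTICAL RESPONSE}

\noindent{\bf Theorem 1.}  {\sl For each $0<\eta\le1$,
$\chi^{(3)}_N(\eta)$ converges almost surely to a nonrandom value
$\chi^{(3)}(\eta)$ as $N\to\infty$.  Under (A),
\begin{equation}
\chi^{(3)}(\eta)=\Big(\frac{\pi}{36}+o(1)\Big)\,\nu^2\xi^5\,
\frac{\ln^4(1/\eta)}{\eta},\qquad\eta\to0 .
\end{equation}}

\noindent{\bf Theorem 2.}  {\sl Under (A), as $N\to\infty$,
\begin{equation}
\frac{\chi^{(3)}_N(0)}{\nu^3\,\xi^{11/2}\,N^{1/2}\,(\frac12\ln N)^4}
\;\longrightarrow\;Z
\end{equation}
in distribution.  The variable $Z$ is stable with index $2/3$.  With
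$b(\theta)=\frac12\sin^2\theta\,(5\cos^2\theta-1)$ and the principal
branch of the power,
\begin{equation}
\EE e^{ikZ}=\exp\Big\{-\frac{\Gamma(1/3)}2\int_0^\pi
\big[-ik\,b(\theta)\big]^{2/3}\frac{d\theta}{\sin\theta}\Big\}.
\label{stable}
\end{equation}}

The soliton pattern and the disorder enter only through $\nu$ and $\xi$.
With broadening, the THG is positive for small $\eta$.  Without it, the
THG does not self-average and takes both signs.  The powers have a simple
origin.  Pairs of levels which enclose the Fermi level with a splitting
of order $\Omega$ have a density of order $\nu^2\xi\Omega^2$.  Their size
is $r\simeq\xi\ln(1/\Omega)$, and each contributes about $r^4/\Omega^3$.
The smallest effective splitting is $\eta$ in Theorem 1 and $N^{-1/2}$ in
Theorem 2.

Next, we compare with the neutral chain.  It has $e_j=0$, alternating
hoppings $t_1>t_2$, and strong bonds at both ends.  Its gap is $2\Delta$
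with $\Delta=t_1-t_2$.  Let the Fermi level of the clean doped chain lie
in a gap $(E_-,E_+)$ of width $E_g$.

\stat{Corollary.}  {\sl Suppose $E_g/2<W<\Delta$.  Then the neutral chain
has $|\chi^{(3)}_N(\eta)|\le C$ for all $N$ and $0\le\eta\le1$, while the
doped chain satisfies (A) at its given electron concentration.  The
enhancement factor is therefore at least $c\ln^4(1/\eta)/\eta$ for small
$\eta$.  At $\eta=0$, it exceeds any fixed number with a probability
tending to one as $N\to\infty$.}

\medskip
In the continuum theory of the soliton lattice,$^3$ $E_g$ is at most
$\Delta$ and decreases on doping.  The range of $W$ is thus open at every
concentration, and it widens as the doping proceeds.

Both theorems also cover an interacting limit.  With infinite on-site
repulsion and fewer electrons than sites, the electrons of an open chain
cannot pass each other.$^{17}$  For each spin sequence, the many-body
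Hamiltonian, including the field, is that of spinless fermions governed
by eq.~(1).  The theorems then hold at the Fermi level of these fermions,
with $\chi^{(3)}$ divided by two.

\head{REDUCTION TO SHORT SEGMENTS}

We first collect the consequences of (F1)--(F3).  The element
$\langle q',Mq\rangle$ is a polynomial which is affine in each $v_j$.  It
is not identically zero, because the four entries of $T_2T_1$ are
linearly independent polynomials.  By compactness, its largest
coefficient is bounded below.  Averaging over one variable at a time
gives
\begin{equation}
\EE|\langle q',Mq\rangle|^{-1/2}\le C.\label{small}
\end{equation}
We apply this to the last factor of $S_n$, and (F2) to the others.  Since
$M$ is bounded, we obtain, for some $0<s\le1/2$,
\begin{equation}
\begin{split}
&\PP\big(\big|\ln|\langle q',S_nq\rangle|-np/\xi\big|>\epsilon n\big)
\le C_\epsilon e^{-c_\epsilon n},\\
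&\EE|\langle q',S_nq\rangle|^{-s}\le Ce^{-cn}.
\end{split}\label{ld}
\end{equation}

For $x<x'$, put
$g(x,x';z)=t_x\cdots t_{x'-1}/\det(H_{(x,x')}-z)$, where $(x,x')$ is the
segment strictly between the two sites.  Then
\begin{equation}
|g(x,x';iy)|\le|g(x,x';0)|=t_x/|(T_{x'-1}\cdots T_{x+1})_{11}|.
\label{g}
\end{equation}
The resolvent identity gives
$G_\Lambda(x,x')=G_\Lambda(x,x)\,g\,G_{\Lambda\cap(x,\infty)}(x',x')$.
As in the fractional moment method,$^{18}$ we average first over $v_x$
and then over $v_{x'}$.  With eq.~(\ref{ld}), this yields
\begin{equation}
\EE|G_\Lambda(x,x';iy)|^s\le Ce^{-c|x-x'|}\label{fm}
\end{equation}
for all $\Lambda$ and all real $y$.

On the segment $[u-K,u+K]$, write $G(u,u;0)=1/(v_u-\sigma_u^K)$.  The
averaged local density of states at the Fermi level is
$\EE\rho(\sigma_u^K)$.  By the resolvent identity and eq.~(\ref{fm}),
$\sigma_u^K$ converges in probability as $K\to\infty$.  We put
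$\nu_u=\lim_K\EE\rho(\sigma_u^K)$, and $\nu$ is the mean of $\nu_u$ over
a period.

The limit of $\sigma^K_u$ is a constant plus independent terms from the
left and the right.  The left term is the slope of the vector propagated
from the left.  Its law is stationary, so its support is invariant under
each possible transfer matrix of one period.  Under (A), some constant
potential in $(-W,W)$ makes this matrix conjugate to an irrational
rotation.  The support is then the whole line, and $\nu>0$.

\stat{Lemma 1.}  {\sl Let $\Psi_*(J)=\min(J,1/J)^{1/2}$, and let $\Psi$
be continuous on $(0,\infty)$ with $|\Psi|\le C\Psi_*$.  As $B\to\infty$,
uniformly in $q,q'$,
\[
\sum_{n\ge2}\EE\,\Psi\Big(\frac{B}{|\langle q',S_nq\rangle|}\Big)
\longrightarrow\frac\xi p\int_0^\infty\Psi(J)\frac{dJ}J .
\]
The terms with $|np/\xi-\ln B|>\epsilon\ln B$ contribute
$O(B^{-c_\epsilon})$.}

\medskip\noindent
{\sl Proof.}  The last statement follows from eq.~(\ref{ld}), and from
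$\|S_n\|\le C^n$ when $n$ is a small multiple of $\ln B$ or less.  Put
\[
\tilde\Psi({\bf x})=\EE\,\Psi(1/|\langle q',M{\bf x}\rangle|),\qquad
U({\bf x})=\sum_{n\ge0}\EE\,\tilde\Psi(S_n{\bf x}).
\]
The sum in the lemma is $\EE\,U(Mq/B)$.  The function $\tilde\Psi$ is
continuous in $(q',{\bf x})$, and eq.~(\ref{small}) gives
$|\tilde\Psi({\bf x})|\le C\Psi_*(|{\bf x}|)$.  Its integral over $dr/r$
along any ray is $\int\Psi\,dJ/J$.

By (F2) and the Markov property, the mean number of visits of
$S_n{\bf x}$ to any shell $2^k\le r<2^{k+1}$ is uniformly bounded.  Thus
$U$ is bounded, and the tails of $\tilde\Psi$ contribute uniformly
little.  Hence (F3) gives the stated limit for $U({\bf x}/B)$ at each
${\bf x}\ne0$, uniformly in $q'$ by compactness.

Finally, the ratio of the two components of $Mq$ is $v_p/t_p^2$ plus an
independent term.  It has a bounded density, and it is tight by
eq.~(\ref{small}), both uniformly in $q$.  Since $|Mq|$ is bounded,
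Egorov's theorem gives the uniformity in $q$.  $\square$

\medskip
Next, we estimate the terms of eq.~(\ref{sos}).  A divided difference of
positive order vanishes unless the levels in it have both signs.  If they
do, apply the recursion for divided differences to the nodes with the
largest and smallest real parts.  Their distance is at least $\eta$, and
at least the largest $|E|$ present.  The latter is at least $d_2$.  Three
steps give
\begin{equation}
|f[z_0,\dots,z_3]|\le
\frac{8}{\max(\eta,E_*)\,\max(\eta,d_2)^2},\qquad
E_*=\max_k|E_{a_k}|.\label{dd}
\end{equation}
In particular, $|\gamma_\Lambda(\eta)|\le C\ell^8\eta^{-3}$ for $\ell$
sites.

We set $\gamma=0$ for an empty or one-site segment, and define
\[
D[i,j]=\gamma_{[i,j]}-\gamma_{[i+1,j]}-\gamma_{[i,j-1]}
+\gamma_{[i+1,j-1]},\qquad i<j.
\]
Then $\gamma_\Lambda=\sum_{[i,j]\subset\Lambda}D[i,j]$ exactly.

\stat{Lemma 2.}  {\sl For $0\le\eta\le1$ and $n=j-i$, we have
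$\PP(|D[i,j]|>e^{-cn})\le Ce^{-cn}$.  For $\eta>0$, we also have
$\EE|D[i,j]|\le C\eta^{-3}e^{-cn}$.}

\medskip\noindent
{\sl Proof.}  Use eq.~(\ref{green}) with one origin for the four
segments, and write each trace as a sum over sites $x_0,\dots,x_3$.  If
$x_0$ is in the right half of $[i,j]$, subtract the segments which differ
by the site $i$.  Otherwise subtract those which differ by the site $j$.
By the resolvent identity, $D$ becomes the $y$ integral of $O(n^4)$
terms.  Each is a factor $O(n^4)$ times a closed chain of four or five
Green's functions joining $x_0$ to the removed site.  For large $n$, one
of them spans at least $n/6$ sites.

Let $d$ be the smallest $|E|$ in the four spectra.  Each Green's function
is at most $1/\max(d,|y-k\eta|)$, with its own $k$.  We apply
eq.~(\ref{fm}) to the power $s$ of the long factor, and this bound to
everything else.  The $y$ integral converges, and for $\beta>0$,
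\[
\EE\big[\,|D|;\ d\ge e^{-\beta n}\big]\le Cn^8e^{5\beta n-cn/6}.
\]
By (F1), $\PP(d<e^{-\beta n})\le Cne^{-\beta n}$.  A small $\beta$ and
Markov's inequality give the first claim.  The second follows with
eq.~(\ref{dd}).  $\square$

\head{RESONANT PAIRS}

Take an occupied level $a$ and an empty level $a'$.  Write
$E_{a'}-E_a=\Omega$, $X_{a'a'}-X_{aa}=r\cos\theta$, and
$|X_{aa'}|=\frac r2\sin\theta$.  The terms of eq.~(\ref{sos}) containing
only these levels give the usual two-level expression$^{19}$
$r^4A_\eta(\Omega,\theta)$, where
\begin{equation}
A_\eta=\frac{\Omega\sin^2\theta\,
[\,4(\Omega^2-\eta^2)\cos^2\theta-(\Omega^2+4\eta^2)\sin^2\theta\,]}
{2(\Omega^2+\eta^2)(\Omega^2+4\eta^2)(\Omega^2+9\eta^2)} .\label{two}
\end{equation}
This is homogeneous of degree $-3$ in $(\Omega,\eta)$.

We introduce a small energy $\delta$, and put $L=\ln(1/\delta)$ and
$R=\xi L$.  Two cases are treated together:
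\begin{itemize}
\item[(i)] $\eta=\delta$, $A=A_1$, and $\Phi(Y)=Y$;
\item[(ii)] $\eta=0$, $A=A_0$, and $\Phi(Y)=1-e^{ikY}$ with a fixed real
$k$.
\end{itemize}

\noindent{\bf Proposition.}  {\sl As $\delta\to0$, uniformly over
segments $\Lambda$ with $L^3\le\ell\le L^6$ sites,
\begin{equation}
\begin{split}
&\EE\,\Phi(\delta^3\gamma_\Lambda/R^4)
=\ell\,\delta^2\nu^2\xi\,\big(c_\Phi+o(1)\big),\\
&c_\Phi=\int_0^\infty\Omega\,d\Omega\int_0^\pi
\Phi\big(A(\Omega,\theta)\big)\frac{d\theta}{\sin\theta}.
\end{split}\label{prop}
\end{equation}}

\noindent
{\sl Proof.}  Put $Y=\delta^3\gamma_\Lambda/R^4$,
$w=\delta\exp(L^{1/4})$, and $K=\lceil\sqrt L\,\rceil$.  We call an error
negligible if it is smaller than $\delta^2$ times every negative power of
$L$.  Negligible errors can be multiplied by any fixed power of $\ell$.

\medskip
{\sl Step 1: only two levels matter.}  Let $Y_2$ be the part of $Y$ which
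contains only the two levels nearest to zero.  Every other term has
$E_*\ge d_3$.  In both cases, eq.~(\ref{dd}) gives
\[
|\Phi(Y)-\Phi(Y_2)|\le C\ell^8\min\Big(1,\frac{\delta^3}{d_3d_2^2}\Big)
\le C\ell^8\Big(\frac{\delta^3}{d_3d_2^2}\Big)^{0.7}.
\]
By (F1), $\EE d_3^{-2.8}$ and $\EE d_2^{-28/15}$ are bounded by powers of
$\ell$.  H\"older's inequality with exponents 4 and $4/3$ shows that the
mean difference is $O(\ell^C\delta^{2.1})$, which is negligible.

Also $|\Phi(Y_2)|\le C\ell^8\min(1,\delta^3/d_2^3)$.  By (F1), the event
$d_2>w$ contributes $O(\ell^C\delta^3/w)$, and the event $d_3\le w$
contributes $O(\ell^Cw^3)$.  Both are negligible.  We may therefore
assume that the projection $P$ on $[-w,w]$ has rank two.  Then its
principal minors $P_{[uu']}$ on two sites $u<u'$ add up to one.  We
insert this identity and treat each pair of sites separately.  Put
$r=u'-u$.

\medskip
{\sl Step 2: a good event.}  Fix a small $\kappa>0$.  Let ${\cal G}$ be
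the event that every segment $\Lambda'\subset\Lambda\setminus\{u,u'\}$
satisfies
\[
\|G_{\Lambda'}(0)\|\le e^{\kappa K},\qquad
|G_{\Lambda'}(x,x';0)|\le e^{-4\kappa|x-x'|}
\ \ \mbox{for}\ |x-x'|\ge K/2 .
\]
This event does not depend on $v_u$ or $v_{u'}$.  By (F1) and
eq.~(\ref{fm}), it fails with probability at most $\ell^Ce^{-cK}$.  The
average of $P_{[uu']}$ over $v_u,v_{u'}$ is at most $Cw^2$, whatever the
other potentials are.  The failure of ${\cal G}$ therefore contributes
$O(\ell^Ce^{-cK}w^2)$, which is negligible.

Assume ${\cal G}$.  Let $\phi_u$ solve $H\phi_u=0$ away from $u,u'$, with
$\phi_u(u)=1$ and $\phi_u(u')=0$.  Define $\phi_{u'}$ in the same way.
Then $m_u=\|\phi_u\|^2$ lies between 1 and $Ce^{2\kappa K}$, and
$|\phi_u(x)|\le Ce^{-4\kappa|x-u|}$ for $|x-u|\ge K$.  We have
$(H\phi_u)(u)=v_u-\sigma_u$ and $(H\phi_u)(u')=-g(u,u';0)$, where
$\sigma_u$ is independent of $v_u,v_{u'}$.  The matrix of $H$ between the
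normalized functions $\hat\phi_u,\hat\phi_{u'}$ is
\[
h=\begin{pmatrix}\varepsilon_u&I\\ I&\varepsilon_{u'}\end{pmatrix},
\qquad\varepsilon_u=\frac{v_u-\sigma_u}{m_u},\qquad
I=-\frac{g(u,u';0)}{\sqrt{m_um_{u'}}}.
\]

\medskip
{\sl Step 3: reduction to $h$.}  By interlacing, $H$ has at most two
levels with $|E|\le\delta e^K$.  Suppose that it has two, and let $\psi$
be a normalized eigenfunction of either.  The function
$\psi-\psi(u)\phi_u-\psi(u')\phi_{u'}$ vanishes at $u,u'$ and equals
$E\,G_{\Lambda\setminus\{u,u'\}}(0)\psi$ elsewhere.  Its norm is at most
$\delta e^{2K}$.  Thus the plane of the two eigenfunctions makes an angle
$O(\delta e^{2K})$ with the plane of $\phi_u,\phi_{u'}$.

The first plane is invariant under $H$.  Projecting
$\hat\phi_u,\hat\phi_{u'}$ on it therefore changes $h$ only by
$O(\delta^2e^{4K})$.  In particular, $|I|\le C\delta e^K$.  Since
$|g|\ge C^{-r}$ by eq.~(\ref{g}), this forces $r\ge c_1L$ for some
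$c_1>0$.  For such $r$, the overlaps
$\langle\hat\phi_u,\hat\phi_{u'}\rangle$ and
$\langle\hat\phi_u,X\hat\phi_{u'}\rangle$ are $O(\delta^c)$.  Hence the
eigenplane has an orthonormal basis within $O(\delta^c)$ of
$\hat\phi_u,\hat\phi_{u'}$, and in this basis
\begin{equation}
H=h+O(\delta^{1+c}),\qquad X={\rm diag}(x_u,x_{u'})+O(\delta^c).
\label{red}
\end{equation}
Here $x_u=\langle\hat\phi_u,X\hat\phi_u\rangle$, and
$x_{u'}-x_u=r+O(K)$.  When the two levels lie in $[-w,w]$, we also have
$P_{[uu']}=(1+O(\delta^c))/(m_um_{u'})$.

Conversely, let $r\ge c_1L$ and $\|h\|\le2w$.  The functions
$\hat\phi_u,\hat\phi_{u'}$ are then almost orthonormal, and $H$ maps them
to vectors of norm at most $Cwe^{\kappa K}$.  So $H$ has two levels with
$|E|\le\delta e^K$, and eq.~(\ref{red}) applies.

We now average over $v_u,v_{u'}$, using $\varepsilon_u,\varepsilon_{u'}$
as variables.  The Jacobian $m_um_{u'}$ cancels the weight $P_{[uu']}$.
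Since $\rho$ is Lipschitz, the measure becomes
\[
\big[\rho(\sigma_u)\rho(\sigma_{u'})+O(\delta^c)\big]\,
d\varepsilon_u\,d\varepsilon_{u'} .
\]
We discard the set where the splitting of $h$ is below $\delta e^{-K}$,
or where an eigenvalue of $h$ is within $\delta e^{-K}$ of $0$ or
$\pm w$.  Its area is $O(\delta we^{-K})$, which is negligible.
Elsewhere, eq.~(\ref{red}) shows that $H$ and $h$ give the same
occupations.  They also give the same $Y_2$ up to $O(\delta^ce^{CK})$.

Put $J=|I|/\delta$, $\varepsilon_u-\varepsilon_{u'}=\delta\zeta$, and
$\lambda=(x_{u'}-x_u)/R$.  The splitting is $\delta\Omega$ with
$\Omega=(\zeta^2+4J^2)^{1/2}$, and $\sin\theta=2J/\Omega$.  The two
levels enclose zero when $(\varepsilon_u+\varepsilon_{u'})/2$ lies in an
interval of length $\delta\Omega$.  In that case
$Y_2=\lambda^4A(\Omega,\theta)$ within the above error, and otherwise
$Y_2=0$.  The restriction to $[-w,w]$ affects only $\Omega>w/\delta$.
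Removing it costs $O(\ell^C\delta^3/w)$, because $|A|\le C/\Omega^3$.  Up
to a negligible error, we arrive at
\begin{equation}
\begin{split}
&\EE\,\Phi(Y)=\delta^2\sum_{u'-u\ge c_1L}
\EE\big[1_{\cal G}\,\rho(\sigma_u)\rho(\sigma_{u'})\,\Psi_\lambda(J)\big],\\
&\Psi_\lambda(J)=\int_{-\infty}^\infty
\Phi\big(\lambda^4A(\Omega,\theta)\big)\,\Omega\,d\zeta .
\end{split}\label{sum}
\end{equation}

\medskip
{\sl Step 4: summation over the distance.}  Both $|A|$ and
$|\Omega\,\partial_\Omega A|$ are at most $CJ^2/\Omega^5$, and they are
bounded in case (i).  In case (ii), $\Phi$ is bounded and Lipschitz.  For
$\beta=1/2$ and $\beta=1$, we use $\min(1,x)\le x^\beta$ together with
$\int(J^2/\Omega^5)^\beta\,\Omega\,d\zeta=C_\beta J^{2-3\beta}$.  This
gives
\begin{equation}
|\Psi_\lambda(J)|\le C(1+\lambda)^4\Psi_*(J),\qquad
|\Psi_\lambda(J')-\Psi_1(J)|\le C\epsilon^{1/2}\Psi_*(J).\label{mod}
\end{equation}
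The second bound holds when $|\lambda-1|$ and $|\ln(J'/J)|$ are at most
$\epsilon\le1/2$.  It is obtained after rescaling $\zeta$ by $J'/J$.

Fix a small $\epsilon$.  By eq.~(\ref{g}) and the last statement of
Lemma 1, the terms of eq.~(\ref{sum}) with $|r/R-1|>\epsilon$ are
negligible.  The factors $m_u,m_{u'}$ change $\Psi_*(J)$ by at most
$e^{CK}$, which does not affect this.  Among the other terms, $O(L^2)$
have $u$ within $3R$ of an end.  They contribute
$O(L^2\delta^2)=o(\ell\delta^2)$ and are dropped.

Let $\phi_u^K$ and $m_u^K$ be the analogs of $\phi_u$ and $m_u$ for the
segment $[u-K,u+K]$.  On ${\cal G}$, the resolvent identity gives
$\|\phi_u-\phi_u^K\|\le Ce^{-3\kappa K}$.  The same bound therefore holds
for $|\sigma_u-\sigma_u^K|$ and $|\ln(m_u/m_u^K)|$.  We replace
$\sigma$ and $m$ by these local quantities, and $\lambda$ by 1.  The
resulting error in $\Psi$ is controlled by eq.~(\ref{mod}).  We then
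replace ${\cal G}$ by the weaker condition $m_u^K,m_{u'}^K\le e^K$.  The
two events differ with probability at most $\ell^Ce^{-cK}$.

Now fix $u$ and the residue of $u'$ modulo $p$.  The sites between $u$
and $u'$ consist of $n$ complete periods and two end parts, each of a
length between $K$ and $K+p$.  By eq.~(\ref{g}),
\[
J=\frac B{|\langle q',S_nq\rangle|},\qquad\ln B=L+O(K).
\]
The quantities $B,q,q',\sigma_u^K,\sigma_{u'}^K$ depend only on the end
parts and on the $K$ sites beyond $u$ and $u'$.  They are independent of
$S_n$, and their joint law does not depend on $n$.  Moreover,
$\sigma_u^K$ and $\sigma_{u'}^K$ are independent of each other.  We
condition on these sites and apply Lemma 1 to $\Psi_1$, and to $\Psi_*$
for the errors.  The sum over $n$ equals
\[
\nu_u\nu_{u'}\,\frac\xi p\int_0^\infty\Psi_1(J)\frac{dJ}J
+O(\epsilon^{1/2})+o(1).
\]
The sums over the residue and over $u$ turn $\nu_u\nu_{u'}\xi/p$ into
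$\ell\nu^2\xi(1+o(1))$.  The substitution
$(\zeta,2J)=(\Omega\cos\theta,\Omega\sin\theta)$ turns the integral into
$c_\Phi$.  Letting $\epsilon\to0$ completes the proof.  $\square$

\head{LONG CHAINS}

\noindent{\sl Proof of Theorem 1.}  By Lemma 2, the sum
$\sum_{i<j}D[i,j]$ at fixed $j$ converges absolutely in mean.  So does
the sum over all segments crossing a fixed bond.  The ergodic theorem
gives the almost sure limit
\[
\chi^{(3)}(\eta)=\frac1p\sum_{j=1}^p\sum_{i<j}\EE D[i,j].
\]
Take $\delta=\eta$, and let $\ell$ be the smallest multiple of $p$ above
$L^3$.  Lemma 2 gives
\[
\EE\gamma_{[1,2\ell]}-\EE\gamma_{[1,\ell]}
=\ell\,\chi^{(3)}(\eta)+O(\eta^{-3}e^{-c\ell}).
\]
The error tends to zero.  Case (i) of the Proposition then yields
$\chi^{(3)}(\eta)=\nu^2\xi R^4(c_\Phi+o(1))/\eta$.  We use
$\int_0^\pi\sin\theta\cos^2\theta\,d\theta=2/3$ and
$\int_0^\pi\sin^3\theta\,d\theta=4/3$ in eqs.~(\ref{two}) and
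(\ref{prop}).  This gives
\begin{align*}
c_\Phi&=\frac23\int_0^\infty
\frac{\Omega^2(\Omega^2-6)\,d\Omega}
{(\Omega^2+1)(\Omega^2+4)(\Omega^2+9)}\\
&=\frac23\int_0^\infty\Big[\frac{7/24}{\Omega^2+1}
-\frac{8/3}{\Omega^2+4}+\frac{27/8}{\Omega^2+9}\Big]d\Omega
=\frac\pi{36}.\qquad\square
\end{align*}

\medskip\noindent{\sl Proof of Theorem 2.}  Take $\delta=N^{-1/2}$.  Cut
the chain into blocks with lengths between $L^5$ and $2L^5$.  At each
cut, let $\Lambda_-$ and $\Lambda_+$ be the $\lceil L^3\rceil$ sites on
its two sides.  By Lemma 2, the sum of $|D[i,j]|$ over all segments with
$j-i\ge L^3$ tends to zero in probability.  Therefore
\[
\gamma_{[1,N]}=\sum_{\rm blocks}\gamma_{\rm block}
+\sum_{\rm cuts}\big(\gamma_{\Lambda_-\cup\Lambda_+}
-\gamma_{\Lambda_-}-\gamma_{\Lambda_+}\big)+o(1)
\]
in probability.  The right side contains four families, each of
independent variables.

Multiply by $\delta^3/R^4$, and apply case (ii) of the Proposition.  A
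family of total length $N'$ has the characteristic function
$\exp[-(N'/N)\nu^2\xi(c_\Phi+o(1))]$.  The three families at the cuts
have $N'/N=O(L^{-2})$, so their sums tend to zero in probability.  The
blocks have $N'=N$.  Since $A_0=b(\theta)/\Omega^3$ and
\[
\int_0^\infty(1-e^{ia/\Omega^3})\,\Omega\,d\Omega
=\tfrac12\Gamma(1/3)(-ia)^{2/3},
\]
the exponent in eq.~(\ref{stable}) equals $-c_\Phi$.  Thus
$\delta^3\gamma_{[1,N]}/R^4$ converges in distribution to
$(\nu^2\xi)^{3/2}Z$, which is the assertion.  $\square$

\medskip\noindent{\sl Proof of the Corollary.}  A neutral segment of
whole dimers is a sum of isolated dimers, with levels $\pm t_1$, and a
perturbation of norm at most $t_2+W$.  It has no level within $\Delta-W$
of zero.  Its Green's functions on the imaginary axis therefore decay
exponentially, uniformly in the disorder.$^{20}$  We repeat the proof of
Lemma 2, removing end dimers instead of end sites.  This gives
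$|D|\le Ce^{-cn}$, and hence $|\chi_N^{(3)}|\le C$.

In the doped chain, the disorder shifts each level by at most $W$.  At
the same concentration, the Fermi level thus lies in $[E_--W,E_++W]$.
The adjacent bands have positive width, and $E_g<2W$.  So every point of
this interval satisfies (A).  The claims follow from the two theorems,
because $\nu>0$ and the stable variable $Z$ has no atom at zero.
$\square$

\head{SUMMARY}

The zero-frequency THG of a soliton lattice with dopant disorder has been
obtained in the long-chain limit.  It diverges as $\ln^4(1/\eta)/\eta$
with the broadening, and as $N^{1/2}\ln^4N$ with the chain length.  We
have derived the coefficient of the first law and the limiting
distribution of the second.  The THG of the neutral chain stays bounded,
so the enhancement by doping eventually exceeds any fixed factor.  It is
produced by rare resonant pairs of localized states.

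Our results are asymptotic, and they do not say at which $\eta$ or $N$
the factor $10^2$ is passed.  They do not include residual Coulomb
interactions of finite strength, spatial correlations of the dopant
potential, or relaxation of the lattice around the dopants.  In
particular, they do not re-evaluate the excitonic THG of the clean chain
of ref.~4.  Coulomb attraction is known to change the counting of
resonant pairs,$^{21}$ and its effect on these laws remains open.

\head{REFERENCES}

\noindent
1. C. P. de Melo and R. Silbey, \underline{Chem. Phys. Lett.},
\underline{140}, 537 (1987).\\
2. W. P. Su, J. R. Schrieffer, and A. J. Heeger,
\underline{Phys. Rev. B}, \underline{22}, 2099 (1980).\\
3. B. Horovitz, \underline{Phys. Rev. Lett.}, \underline{46}, 742 (1981).\\
4. K. Harigaya, Y. Shimoi, and S. Abe, arXiv:cond-mat/9510103.\\
5. K. Harigaya, arXiv:cond-mat/9602079.\\
6. N. F. Mott, \underline{Phil. Mag.}, \underline{22}, 7 (1970).\\
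7. V. L. Berezinskii, \underline{Sov. Phys. JETP}, \underline{38},
620 (1974).\\
8. W. Kirsch, O. Lenoble, and L. Pastur, \underline{J. Phys. A},
\underline{36}, 12157 (2003).\\
9. D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky, and Ya. V. Fominov,
\underline{Phys. Rev. B}, \underline{85}, 035109 (2012).\\
10. A. Klein, O. Lenoble, and P. M\"uller, \underline{Ann. Math.},
\underline{166}, 549 (2007).\\
11. B. Rosenow and T. Nattermann, \underline{Phys. Rev. B},
\underline{73}, 085103 (2006).\\
12. D. T. Liu, J. T. Chalker, V. Khemani, and S. L. Sondhi,
\underline{Phys. Rev. B}, \underline{98}, 214202 (2018).\\
13. N. Minami, \underline{Commun. Math. Phys.}, \underline{177},
709 (1996).\\
14. G. M. Graf and A. Vaghi, \underline{Lett. Math. Phys.},
\underline{79}, 17 (2007), Lemma 2.\\
15. P. Bougerol and J. Lacroix, {\sl Products of Random Matrices with
Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985),
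Part A, Chapters II and V (theorems of Furstenberg and Le Page).\\
16. Y. Guivarc'h and \'E. Le Page,
\underline{Ann. Inst. H. Poincar\'e Probab. Statist.}, \underline{52},
503 (2016), Theorem B.\\
17. M. Ogata and H. Shiba, \underline{Phys. Rev. B}, \underline{41},
2326 (1990).\\
18. M. Aizenman and S. Molchanov, \underline{Commun. Math. Phys.},
\underline{157}, 245 (1993).\\
19. B. J. Orr and J. F. Ward, \underline{Mol. Phys.}, \underline{20},
513 (1971).\\
20. J. M. Combes and L. Thomas, \underline{Commun. Math. Phys.},
\underline{34}, 251 (1973).\\
21. B. I. Shklovskii and A. L. Efros, \underline{Sov. Phys. JETP},
\underline{54}, 218 (1981).

\end{document}
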